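\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\sym{sym}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\L{\mathbb{L}}
\def\ex{\mathbb{E}}
\def\eins{{\bf 1}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}

\begin{document}

\title[Discretizing Malliavin calculus by substitution]{Discretizing Malliavin calculus by Gaussian substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider rescaled random walks with centered steps of unit variance which converge to a Brownian motion pointwise in probability. Bender and Parczewski characterized $L^2$-convergence in this setting by discrete $S$-transforms and by discrete chaos coefficients. We give a short proof of both theorems, with no additional assumption. The operator which substitutes Brownian increments for the steps of the walk in a multilinear expansion is a contraction, and a look at products of increments over disjoint intervals shows that it tends strongly to the identity. Both theorems follow from this fact. The same products yield the limit theorems for the Malliavin derivative, the Skorokhod integral and the Clark-Ocone derivative.
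\end{abstract}

\maketitle

\section{Introduction}

Throughout, $B=(B_t)_{t\geq0}$ is a Brownian motion on $(\Omega,\F,P)$, and $\F$ is the completion of $\sigma(B)$. For each $n\in\N$, this space also carries independent copies $\xi^n_1,\xi^n_2,\ldots$ of a random variable $\xi$ with $\ex[\xi]=0$ and $\ex[\xi^2]=1$. The only link between these variables and $B$ is the hypothesis
\begin{equation}\label{eq:coupling}
B^n_t:=\frac1{\sqrt n}\sum_{i=1}^{\lfloor nt\rfloor}\xi^n_i\;\longrightarrow\; B_t\quad\text{in probability, for every }t\geq0.
\end{equation}
Bender and Parczewski \cite{BP} proved that the basic objects of Malliavin calculus for $B$ are then $L^2$-limits of their analogues for $B^n$, whatever the law of $\xi$. Our purpose is to simplify the proof of this invariance principle. We use the operator $T_n$ which expands a random variable in products of distinct $\xi^n_i$ and replaces each $\xi^n_i$ by $\sqrt n(B_{i/n}-B_{(i-1)/n})$. Theorem \ref{thm:T} says that $T_n$ and its adjoint tend strongly to the identity.

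In informal terms, the results of \cite{BP} are then obtained as follows.
\begin{enumerate}
\item \emph{Chaos decomposition:} The discrete chaos coefficients of $X$ are exactly the Wiener chaos coefficients of $T_nX$. This reduces the Wiener chaos limit theorem \cite[Theorem 29]{BP} to the description of convergent sequences in an orthogonal sum of Hilbert spaces (Theorem \ref{thm:chaos}).
\item \emph{$S$-transform:} A discrete Wick exponential is exactly the image under $T_n^*$ of a continuous one. This gives the characterization of weak and strong convergence in \cite[Theorem 1]{BP} (Theorem \ref{thm:S}).
\item \emph{Derivatives and integrals:} The discrete and the continuous operators act in the same way on products of increments over disjoint intervals. Their limit theorems follow by testing against these products (Theorems \ref{thm:weak} and \ref{thm:Ito}, Corollary \ref{cor:strong}).
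\end{enumerate}

In \cite{BP}, everything is derived from the convergence of discrete Wick exponentials. That convergence is proved by truncating the large steps, expanding a logarithm and applying the law of large numbers. The chaos limit theorem then requires a further analysis of each chaos through its $S$-transform. None of these steps is needed here, and no result of \cite{BP} is used.

The ingredients of our argument have a history. Products of increments over disjoint sets underlie the construction of multiple integrals in \cite{Ito}. Passing from simple kernels to general ones by density is the classical route to convergence in distribution of discrete multiple integrals, see \cite{Surgailis} and \cite[Section 4]{AKQ}. Gaussian substitution is used in \cite{CSZ}, where the laws before and after substitution are compared by a Lindeberg principle. The range of $T_n$ is the toy Fock space as embedded in \cite{Attal}. It is known that the projections onto this space tend to the identity, and their action on exponential vectors is known as well, see \cite[Section 2]{Belton}. What we add is the observation that, under \eqref{eq:coupling}, the substitution itself tends to the identity, and that this contains the two characterizations of \cite{BP}.

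Section \ref{sec:T} treats the operator $T_n$, and Section \ref{sec:main} completes the proof of the two main theorems. The remaining sections are applications: Section \ref{sec:Malliavin} deals with the Malliavin derivative and the Skorokhod integral, and Section \ref{sec:Ito} with the predictable case. We do not revisit the second-order sufficient conditions of \cite[Theorems 17 and 19]{BP}.

\section{Weak and strong $L^2$-convergence via Gaussian substitution}\label{sec:T}

In this section, we define the substitution operator and determine its limit. We abbreviate $L^2:=L^2(\Omega,\F,P)$. An \emph{interval} is a set $J=(s,t]$ with $0\le s<t<\infty$, and we put $B(J):=B_t-B_s$ and $B^n(J):=B^n_t-B^n_s$.

We take the Wiener chaos decomposition as known, see \cite{Ito} or \cite[Section 1.1.2]{Nualart}. Every $X\in L^2$ is, in a unique way, an orthogonal sum $\sum_{k\geq0}I^k(f^k_X)$ of multiple Wiener integrals with symmetric $f^k_X\in L^2([0,\infty)^k)$. One has $\|I^k(f)\|^2=k!\|f\|^2$ for symmetric $f$, and
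\begin{equation}\label{eq:box}
I^k(\sym\eins_{J_1\times\cdots\times J_k})=B(J_1)\cdots B(J_k)
\end{equation}
for pairwise disjoint intervals $J_1,\ldots,J_k$, where $\sym$ denotes symmetrization.

Let $\gamma^n_i:=\sqrt n(B_{i/n}-B_{(i-1)/n})$. For finite sets $A\subset\N$, the products
\[
\Xi^n_A:=\prod_{i\in A}\xi^n_i,\qquad \Gamma^n_A:=\prod_{i\in A}\gamma^n_i
\]
form two orthonormal systems. Hence
\[
T_nX:=\sum_A\ex[X\Xi^n_A]\,\Gamma^n_A,\qquad T_n^*X=\sum_A\ex[X\Gamma^n_A]\,\Xi^n_A
\]
are mutually adjoint contractions of $L^2$. If $\pi_n$ is the orthogonal projection onto the closed span $\mathcal H^n$ of the $\Xi^n_A$, then $\pi_n=T_n^*T_n$ and $T_n=T_n\pi_n$.

\begin{theorem}\label{thm:T}
If $X^n\to X$ strongly (weakly) in $L^2$, then $T_nX^n$, $T_n^*X^n$ and $\pi_nX^n$ converge strongly (weakly) to $X$. Consequently, for any sequence $(X^n)$ in $L^2$ and in either topology,
\begin{equation}\label{eq:transfer}
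\pi_nX^n\to X\quad\Longleftrightarrow\quad T_nX^n\to X.
\end{equation}
\end{theorem}

We prepare the proof with two lemmas. For a finite, possibly empty, family $\J$ of pairwise disjoint intervals, let
\[
Y_\J:=\prod_{J\in\J}B(J),\qquad Y^n_\J:=\prod_{J\in\J}B^n(J).
\]

\begin{lemma}\label{lem:products}
The variables $Y_\J$ are total in $L^2$, and $Y^n_\J\to Y_\J$ strongly for every $\J$.
\end{lemma}

\begin{proof}
The points of $(0,\infty)^k$ with distinct coordinates form an open set of full measure. The indicators of the boxes $J_1\times\cdots\times J_k$ contained in this set are therefore total in $L^2([0,\infty)^k)$. The sides of such a box are pairwise disjoint. By \eqref{eq:box}, the $Y_\J$ with $|\J|=k$ are thus total in the $k$th chaos.

Now fix $\J=\{J_1,\ldots,J_k\}$. Since the intervals are disjoint, multiplying out gives
\begin{equation}\label{eq:expand}
Y^n_\J=n^{-k/2}\sum_{i_1/n\in J_1}\cdots\sum_{i_k/n\in J_k}\Xi^n_{\{i_1,\ldots,i_k\}},
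\end{equation}
and no set of indices occurs twice. By orthonormality,
\[
\|Y^n_\J\|^2=\prod_{l=1}^k\frac{\#\{i: i/n\in J_l\}}n\longrightarrow\prod_{l=1}^k|J_l|=\|Y_\J\|^2.
\]
Also, $Y^n_\J\to Y_\J$ in probability by \eqref{eq:coupling}. Convergence in probability and convergence of the norms imply strong convergence: apply Fatou's lemma to $2(Y^n_\J)^2+2Y_\J^2-(Y^n_\J-Y_\J)^2\geq0$.
\end{proof}

\begin{lemma}\label{lem:Hilbert}
Let $R_n,R$ be linear contractions between two Hilbert spaces. Assume that for each $x$ in a total set there is a sequence with $x^n\to x$ and $R_nx^n\to Rx$, both strongly. Then $x^n\to x$ strongly always implies $R_nx^n\to Rx$ strongly, and $y^n\to y$ weakly implies $R_n^*y^n\to R^*y$ weakly.
\end{lemma}

\begin{proof}
Since $\|R_nx^n-R_nx\|\le\|x^n-x\|$, we have $R_nx\to Rx$ on the total set, hence for all $x$. The same inequality gives the first claim. For the second, $\langle R_n^*y^n,x\rangle=\langle y^n,R_nx\rangle\to\langle y,Rx\rangle$.
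\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
The walk with steps $\gamma^n_i$ is $B_{\lfloor nt\rfloor/n}$, and it also satisfies \eqref{eq:coupling}. Let $\bar Y^n_\J$ be the analogue of $Y^n_\J$ for this walk. By \eqref{eq:expand},
\[
T_nY^n_\J=\bar Y^n_\J,\qquad T_n^*\bar Y^n_\J=Y^n_\J,
\]
and both sequences converge strongly to $Y_\J$ by Lemma \ref{lem:products}. So Lemma \ref{lem:Hilbert} applies to $T_n$ and to $T_n^*$, with $R$ the identity. The remaining claims follow from $\pi_n=T_n^*T_n$ and $T_n=T_n\pi_n$.
\end{proof}

\section{$L^2$-convergence via chaos coefficients and discrete $S$-transforms}\label{sec:main}

We now deduce the two main theorems, beginning with the chaos decomposition. The \emph{discrete chaos coefficients} of $X\in L^2$, viewed as functions on $[0,\infty)^k$, are $f^{n,0}_X:=\ex[X]$ and
\[
f^{n,k}_X(u_1,\ldots,u_k):=\frac{n^{k/2}}{k!}\,\ex\big[X\,\Xi^n_{\{\lceil nu_1\rceil,\ldots,\lceil nu_k\rceil\}}\big]
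\]
if $\lceil nu_1\rceil,\ldots,\lceil nu_k\rceil$ are distinct positive integers. Otherwise the value is zero.

\begin{theorem}[{\cite[Theorem 29]{BP}}]\label{thm:chaos}
For any sequence $(X^n)$ in $L^2$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $(\pi_nX^n)$ has a strong limit $X$ in $L^2$.
\item[(ii)] For each $k\geq0$, $(f^{n,k}_{X^n})_n$ has a strong limit in $L^2([0,\infty)^k)$, and
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k\geq m}k!\,\|f^{n,k}_{X^n}\|^2=0.
\]
\end{enumerate}
When they hold, $f^{n,k}_{X^n}\to f^k_X$ for every $k$.
\end{theorem}

\begin{proof}
Let $|A|=k$. By \eqref{eq:box}, $\Gamma^n_A$ is the $k$-fold Wiener integral of $n^{k/2}/k!$ times the indicator of the set of $u$ with $\{\lceil nu_1\rceil,\ldots,\lceil nu_k\rceil\}=A$. Multiplying by $\ex[X^n\Xi^n_A]$ and summing over $A$, we get
\begin{equation}\label{eq:Tchaos}
V^n:=T_nX^n=\sum_{k\geq0}I^k(f^{n,k}_{X^n}).
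\end{equation}
By \eqref{eq:transfer}, condition (i) means that $V^n\to X$ strongly. Let $Q_m$ be the projection onto the chaoses of order at least $m$. By \eqref{eq:Tchaos}, condition (ii) means that each chaos component of $V^n$ converges and that $\lim_m\limsup_n\|Q_mV^n\|=0$.

If $V^n\to X$, the components converge to those of $X$, and $\lim_n\|Q_mV^n\|=\|Q_mX\|$, which tends to zero as $m\to\infty$. Conversely, (ii) gives
\[
\limsup_{n,n'\to\infty}\|V^n-V^{n'}\|\le2\limsup_{n\to\infty}\|Q_mV^n\|
\]
for every $m$, so $(V^n)$ is a Cauchy sequence.
\end{proof}

Next, let $\mathcal E$ be the linear span of the indicators of intervals. For $g\in\mathcal E$, the continuous and the discrete \emph{Wick exponential} are
\[
e(g):=\exp\Big(I^1(g)-\tfrac12\|g\|^2\Big),\qquad e^n(g):=\prod_{i\geq1}\Big(1+\frac{g(i/n)}{\sqrt n}\,\xi^n_i\Big).
\]
The $e(g)$, $g\in\mathcal E$, are total in $L^2$, see \cite[Corollary 3.40]{Janson}. The continuous and the discrete \emph{$S$-transform} of $X\in L^2$ are
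\[
(SX)(g):=\ex[Xe(g)],\qquad (S^nX)(\check g^n):=\ex[Xe^n(g)],
\]
where $\check g^n$ stands for the sequence $(g(i/n))_{i\in\N}$.

\begin{theorem}[{\cite[Theorem 1]{BP}}]\label{thm:S}
For $X,X^n\in L^2$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X^n\to X$ strongly (weakly) in $L^2$.
\item[(ii)] $(S^nX^n)(\check g^n)\to(SX)(g)$ for all $g\in\mathcal E$, and $\|X^n\|\to\|X\|$ (in the weak case: $\sup_n\|X^n\|<\infty$).
\end{enumerate}
In the strong case, a third equivalent condition is:
\begin{enumerate}
\item[(iii)] The squares $(X^n)^2$ are uniformly integrable, and $(X^n,e^n(g))\to(X,e(g))$ in distribution for all $g\in\mathcal E$.
\end{enumerate}
\end{theorem}

The proof depends on the following identity.

\begin{proposition}\label{prop:Wick}
For $g\in\mathcal E$ and $g_n(t):=g(\lceil nt\rceil/n)$, we have $e^n(g)=T_n^*e(g_n)$. In particular, $e^n(g)\to e(g)$ strongly in $L^2$.
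\end{proposition}

\begin{proof}
Put $a_i:=g(i/n)/\sqrt n$, which vanishes for large $i$. Then $e(g_n)=\prod_i\exp(a_i\gamma^n_i-a_i^2/2)$. The factors are independent with mean one, and $\ex[\gamma^n_i\exp(a_i\gamma^n_i-a_i^2/2)]=a_i$. Hence
\[
T_n^*e(g_n)=\sum_A\Big(\prod_{i\in A}a_i\Big)\Xi^n_A=\prod_i(1+a_i\xi^n_i)=e^n(g).
\]
Clearly $g_n\to g$ in $L^2([0,\infty))$. As $\ex[e(f)e(h)]=\exp\langle f,h\rangle$, it follows that $e(g_n)\to e(g)$ strongly. Now apply Theorem \ref{thm:T}.
\end{proof}

What remains is routine, and we argue as in \cite{BP}.

\begin{proof}[Proof of Theorem \ref{thm:S}]
`(i)$\Leftrightarrow$(ii)': Under either condition $(X^n)$ is bounded, so Proposition \ref{prop:Wick} gives $(S^nX^n)(\check g^n)-\ex[X^ne(g)]\to0$. Since the $e(g)$ are total, the $S$-transforms converge as in (ii) exactly when $X^n\to X$ weakly. Strong convergence is weak convergence together with convergence of the norms.

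`(i)$\Rightarrow$(iii)': Both components of $(X^n,e^n(g))$ converge strongly in $L^2$.

`(iii)$\Rightarrow$(ii)': The variables $(X^n)^2$ and $X^ne^n(g)$ converge in distribution to $X^2$ and $Xe(g)$. They are dominated by $(X^n)^2+e^n(g)^2$, which is uniformly integrable by (iii) and Proposition \ref{prop:Wick}. So their expectations converge.
\end{proof}

\begin{remark}
Up to this point we have used only \eqref{eq:coupling} and the orthonormality of the $\Xi^n_A$. Theorems \ref{thm:chaos} and \ref{thm:S} therefore remain true for steps which are neither independent nor identically distributed, for instance for martingale differences with conditional variance one which satisfy \eqref{eq:coupling}.
\end{remark}

\section{$L^2$-approximation of the Malliavin derivative and the Skorokhod integral}\label{sec:Malliavin}

In this section, we use the products $Y_\J$ as test variables for the two unbounded operators. Let $\L:=L^2(\Omega\times[0,\infty))$, and expand $Z\in\L$ as $Z_t=\sum_kI^k(z^k(\cdot,t))$, with $z^k$ symmetric in its first $k$ variables. The Malliavin derivative and the Skorokhod integral are
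\[
D_tX=\sum_{k\geq1}kI^{k-1}(f^k_X(\cdot,t)),\qquad \delta(Z)=\sum_{k\geq1}I^k(\sym z^{k-1}).
\]
Their domains $\D^{1,2}$ and $D(\delta)$ consist of those $X$ and $Z$ for which the series converge in $\L$ and $L^2$, respectively. Each operator is the adjoint of the other, and $\|DX\|^2=\sum_kk\,k!\|f^k_X\|^2$, see \cite[Sections 1.2 and 1.3]{Nualart}.

Let $\F^n$ be generated by all $\xi^n_j$, let $\F^n_{-i}$ be generated by those with $j\ne i$, and $\F^n_{M,-i}$ by those with $j\neq i$ and $j\le M$. We identify a sequence $(Z^n_i)_{i\in\N}$ of random variables with the process $t\mapsto Z^n_{\lceil nt\rceil}$, and write $\L_n$ for the space of $\F^n$-measurable sequences which belong to $\L$. The discrete operators of \cite{BP} are
\[
D^n_iX:=\sqrt n\,\ex[\xi^n_iX|\F^n_{-i}],\qquad
\delta^n(Z^n):=\lim_{M\to\infty}\sum_{i=1}^M\ex[Z^n_i|\F^n_{M,-i}]\frac{\xi^n_i}{\sqrt n}.
\]
Each $D^n_i$ is bounded on $L^2$ by the conditional Cauchy-Schwarz inequality. We write $X\in\D^{1,2}_n$ if $D^nX\in\L_n$, and $Z^n\in D(\delta^n)$ if $Z^n\in\L_n$ and the limit exists strongly in $L^2$.

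\begin{theorem}[{\cite[Theorems 13 and 9]{BP}}]\label{thm:weak}\leavevmode
\begin{enumerate}
\item[(a)] Let $X^n\in\D^{1,2}_n$ and $X^n\to X$ weakly in $L^2$. Then $(D^nX^n)$ is bounded in $\L$ if and only if $X\in\D^{1,2}$ and $D^nX^n\to DX$ weakly.
\item[(b)] Let $Z^n\in D(\delta^n)$ and $Z^n\to Z$ weakly in $\L$. Then $(\delta^n(Z^n))$ is bounded in $L^2$ if and only if $Z\in D(\delta)$ and $\delta^n(Z^n)\to\delta(Z)$ weakly.
\end{enumerate}
\end{theorem}

For an interval $J$ disjoint from all members of $\J$, define
\[
U_{\J,J}(t):=Y_\J\eins_J(t),\qquad U^n_{\J,J}(t):=Y^n_\J\eins_J(\lceil nt\rceil/n).
\]
By Lemma \ref{lem:products}, $U^n_{\J,J}\to U_{\J,J}$ strongly in $\L$, and by \eqref{eq:box},
\begin{equation}\label{eq:continuous}
\delta(U_{\J,J})=Y_{\J\cup\{J\}},\qquad DY_\J=\sum_{J\in\J}U_{\J\setminus\{J\},J}.
\end{equation}
The box argument of Lemma \ref{lem:products}, in $k+1$ variables, shows that the $U_{\J,J}$ with $|\J|=k$ are total among the processes with values in the $k$th chaos. Both $D$ and $\delta$ are bounded on each chaos, and on their domains the chaos expansions converge in the graph norm. Hence the $Y_\J$ span a core for $D$, and the $U_{\J,J}$ span a core for $\delta$.

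\begin{proof}[Proof of Theorem \ref{thm:weak}]
Weakly convergent sequences are bounded. For the converse, it suffices to identify every weak subsequential limit.

(a) The variable $Y^n_\J$ is $\F^n_{-i}$-measurable whenever $i/n\in J$. Therefore
\[
\langle D^nX^n,U^n_{\J,J}\rangle=\frac1{\sqrt n}\sum_{i/n\in J}\ex[X^n\xi^n_iY^n_\J]=\ex[X^nY^n_{\J\cup\{J\}}].
\]
By \eqref{eq:continuous}, a weak subsequential limit $V$ of $(D^nX^n)$ satisfies $\langle V,U\rangle=\ex[X\delta(U)]$ for all $U$ in a core for $\delta$. So $X\in\D^{1,2}$ and $V=DX$.

(b) Multiply the sum defining $\delta^n(Z^n)$ by $\Xi^n_A$, with $A\subset\{1,\ldots,M\}$, and take expectations. As $\xi^n_i$ is independent of $\F^n_{M,-i}$, the terms with $i\notin A$ vanish, and we obtain
\begin{equation}\label{eq:Walsh}
\ex[\delta^n(Z^n)\Xi^n_A]=\frac1{\sqrt n}\sum_{i\in A}\ex[Z^n_i\,\Xi^n_{A\setminus\{i\}}].
\end{equation}
With \eqref{eq:expand}, this gives $\ex[\delta^n(Z^n)Y^n_\J]=\sum_{J\in\J}\langle Z^n,U^n_{\J\setminus\{J\},J}\rangle$. By \eqref{eq:continuous}, a weak subsequential limit $W$ of $(\delta^n(Z^n))$ satisfies $\ex[WY]=\langle Z,DY\rangle$ for all $Y$ in a core for $D$. So $Z\in D(\delta)$ and $W=\delta(Z)$.
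\end{proof}

We turn to strong convergence, where the deduction from Theorem \ref{thm:chaos} follows \cite{BP}. The operators $T_n$ and $\pi_n$ act on processes at each fixed time. For $Z^n\in\L_n$, put $z^{n,k}(u,t):=f^{n,k}_{Z^n_{\lceil nt\rceil}}(u)$. Let $\chi_{n,k}$ be the indicator of the set of $u\in(0,\infty)^k$ for which $\lceil nu_1\rceil,\ldots,\lceil nu_k\rceil$ are distinct.

\begin{corollary}[{\cite[Theorems 36 and 37]{BP}}]\label{cor:strong}\leavevmode
\begin{enumerate}
\item[(a)] Let $X^n\to X$ strongly and $\pi_nX^n\in\D^{1,2}_n$. Then $X\in\D^{1,2}$ and $D^n\pi_nX^n\to DX$ strongly if and only if
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k\geq m}k\,k!\|f^{n,k}_{X^n}\|^2=0.
\]
\item[(b)] Let $Z^n\in\L_n$, $Z^n\to Z$ strongly and $\pi_nZ^n\in D(\delta^n)$. Then $Z\in D(\delta)$ and $\delta^n(\pi_nZ^n)\to\delta(Z)$ strongly if and only if
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{k\geq m}k!\|\chi_{n,k}\sym z^{n,k-1}\|^2=0.
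\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Since $D^n_i\Xi^n_A=\sqrt n\,\eins_A(i)\,\Xi^n_{A\setminus\{i\}}$, we have
\[
\|D^n\pi_nX^n\|^2=\sum_A|A|\,\ex[X^n\Xi^n_A]^2=\sum_kk\,k!\|f^{n,k}_{X^n}\|^2.
\]
By Theorems \ref{thm:T} and \ref{thm:chaos}, $\pi_nX^n\to X$ and the $k$th term on the right tends to $k\,k!\|f^k_X\|^2$. The tail condition therefore holds exactly when $X\in\D^{1,2}$ and $\|D^n\pi_nX^n\|\to\|DX\|$. Theorem \ref{thm:weak}(a) turns this into strong convergence.

(b) By Theorem \ref{thm:T} and dominated convergence, $T_nZ\to Z$ strongly in $\L$, hence also $T_nZ^n\to Z$. By \eqref{eq:Tchaos}, $z^{n,k}\to z^k$ strongly. As $\chi_{n,k}\to1$ almost everywhere, $\chi_{n,k}\sym z^{n,k-1}\to\sym z^{k-1}$ strongly. Conditioning on $\F^n_{M,-i}$ either fixes or annihilates each $\Xi^n_A$, so $W^n:=\delta^n(\pi_nZ^n)$ lies in $\mathcal H^n$. By \eqref{eq:Walsh}, $\ex[W^n]=0$ and $f^{n,k}_{W^n}=\chi_{n,k}\sym z^{n,k-1}$ for $k\geq1$. Theorem \ref{thm:chaos} now shows that the tail condition is equivalent to strong convergence of $(W^n)$, and that the limit is then $\sum_{k\geq1}I^k(\sym z^{k-1})=\delta(Z)$.
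\end{proof}

\section{$L^2$-approximation of the It\^o integral and the Clark-Ocone derivative}\label{sec:Ito}

In the predictable case all operators are contractions, so Lemma \ref{lem:Hilbert} applies directly. Let $\F^n_i:=\sigma(\xi^n_1,\ldots,\xi^n_i)$. We call $Z^n\in\L_n$ predictable if each $Z^n_i$ is $\F^n_{i-1}$-measurable, and then set $\int Z^ndB^n:=n^{-1/2}\sum_iZ^n_i\xi^n_i$. Let $\mathcal P^n$ be the closed space spanned by these integrals and the constants.

The Clark-Ocone derivative $\nabla X$ of $X\in L^2$ is the unique element of $\L$ which is predictable for the augmented Brownian filtration and satisfies $X=\ex[X]+\int\nabla X\,dB$. Its discrete version is $\nabla^n_iX:=\sqrt n\,\ex[\xi^n_iX|\F^n_{i-1}]$.

\begin{theorem}[{\cite[Theorems 21 and 24]{BP}}]\label{thm:Ito}
The following statements hold both for strong and for weak convergence.
\begin{enumerate}
\item[(a)] For predictable $Z^n\in\L_n$ and $Z\in\L$, we have $Z^n\to Z$ if and only if $\int Z^ndB^n\to\int Z\,dB$.
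\item[(b)] For $X^n,X\in L^2$, we have $\nabla^nX^n\to\nabla X$ if and only if $\pi_{\mathcal P^n}X^n-\ex[X^n]\to X-\ex[X]$, where $\pi_{\mathcal P^n}$ is the orthogonal projection onto $\mathcal P^n$. This is the case whenever $X^n\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K:\L\to L^2$ be the orthogonal projection onto the predictable processes, followed by the It\^o integral. Define $K_n:\L\to L^2$ in the same way with the predictable elements of $\L_n$ and the discrete integral. Both integrals are isometric, so $K$ and $K_n$ are contractions. Pairing with a predictable integrand shows that $K^*=\nabla$ and $K_n^*=\nabla^n$. In particular, $\nabla$ and $\nabla^n$ are left inverses of the respective integrals, and $K_n\nabla^nX=\pi_{\mathcal P^n}X-\ex[X]$.

If $J$ lies to the right of all members of $\J$, then $U_{\J,J}$ and $U^n_{\J,J}$ are predictable, and
\[
KU_{\J,J}=Y_{\J\cup\{J\}},\qquad K_nU^n_{\J,J}=Y^n_{\J\cup\{J\}}.
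\]
Otherwise both images vanish, because the rightmost increment is centered and independent of the past. It follows also that $\nabla Y_\J=U_{\J\setminus\{J\},J}$ and $\nabla^nY^n_\J=U^n_{\J\setminus\{J\},J}$ for the rightmost $J\in\J$, while $\nabla1=\nabla^n1=0$.

Thus Lemma \ref{lem:Hilbert} applies to $(K_n,K)$ and to $(\nabla^n,\nabla)$. In either topology, $Z^n\to Z$ implies $K_nZ^n\to KZ$, and $X^n\to X$ implies $\nabla^nX^n\to\nabla X$. This proves (a) and the last claim of (b). The equivalence in (b) is (a) with $Z^n=\nabla^nX^n$ and $Z=\nabla X$.
\end{proof}

\begin{remark}
In \cite[Theorem 26]{BP}, $\nabla^n_iX$ is replaced by its projection $\bar\nabla^n_iX$ onto the span of the $\Xi^n_A$ with $A\subset\{1,\ldots,i-1\}$, and $\mathcal P^n$ by $\mathcal H^n$. For nonempty $A$, the variable $\Xi^n_A$ is the discrete integral of the process which equals $\sqrt n\,\Xi^n_{A\setminus\{i\}}$ at $i=\max A$ and vanishes elsewhere. Hence $\mathcal H^n\subset\mathcal P^n$ and
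\[
\nabla^n_i\pi_nX=\sqrt n\sum_{A\subset\{1,\ldots,i-1\}}\ex[X\Xi^n_{A\cup\{i\}}]\,\Xi^n_A=\bar\nabla^n_iX.
\]
That theorem therefore follows from Theorem \ref{thm:Ito}(b), applied to $\pi_nX^n$, and Theorem \ref{thm:T}.
\end{remark}

\begin{thebibliography}{}

\bibitem[Alberts et al. (2014)]{AKQ} Alberts, T., Khanin, K. and Quastel, J. The intermediate disorder regime for directed polymers in dimension $1+1$. {\it Ann. Probab.} {\bf 42} (3), 1212--1256 (2014).

\bibitem[Attal (2002)]{Attal} Attal, S. Approximating the Fock space with the toy Fock space. {\it S\'eminaire de probabilit\'es} {\bf 36}, 477--491 (2002).

\bibitem[Belton (2007)]{Belton} Belton, A. C. R. Approximation via toy Fock space -- the vacuum-adapted viewpoint. arXiv:math/0703632 (2007).

\bibitem[Bender and Parczewski (2016)]{BP} Bender, C. and Parczewski, P. Discretizing Malliavin calculus. arXiv:1602.08858 (2016). Theorem numbers refer to this preprint.

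\bibitem[Caravenna et al. (2017)]{CSZ} Caravenna, F., Sun, R. and Zygouras, N. Polynomial chaos and scaling limits of disordered systems. {\it J. Eur. Math. Soc.} {\bf 19} (1), 1--65 (2017).

\bibitem[It\^o (1951)]{Ito} It\^o, K. Multiple Wiener integral. {\it J. Math. Soc. Japan} {\bf 3}, 157--169 (1951).

\bibitem[Janson (1997)]{Janson} Janson, S. {\it Gaussian Hilbert Spaces.} Cambridge: Cambridge University Press (1997).

\bibitem[Nualart (2006)]{Nualart} Nualart, D. {\it The Malliavin Calculus and Related Topics.} Second edition. Berlin: Springer (2006).

\bibitem[Surgailis (1982)]{Surgailis} Surgailis, D. Domains of attraction of self-similar multiple integrals. {\it Lithuanian Math. J.} {\bf 22} (3), 327--340 (1982).

\end{thebibliography}

\end{document}
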